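\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\mh}{\widehat{m}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\operatorname{tv}}

\title{Optimal approximation of Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider methods that approximate the total mass of a subcritical Gaussian
multiplicative chaos from $n$ linear functionals of the underlying
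log-correlated field. For every dimension $d$ and every parameter
$\gamma=\theta\sqrt{2d}$, $0<\theta<1$, we determine the exact order of the
minimal mean error, including logarithmic factors. If the functionals are fixed
in advance, the optimal exponent is $1/2-\theta^2$ for $\theta\le 1/2$ and
$(1-\theta)^2$ otherwise. If they are chosen sequentially, it is
$\min(1/2,1-\theta^2)$. So adaption always improves the order, and the ratio of
the two exponents is unbounded. The optimal adaptive order is attained by an
explicit refinement scheme.
\end{abstract}

\section{Introduction}

This article is concerned with the strong approximation of
\begin{equation}\label{mass}
M=\int_I f(x)\exp\Big(\gamma X(x)-\frac{\gamma^2}{2}\E X(x)^2\Big)\,dx,
\qquad I=[0,1]^d .
\end{equation}
Here $f$ is a smooth positive weight, $0<\gamma<\sqrt{2d}$, and $X$ is a
centered Gaussian field with covariance
\[
K(x,y)=-\log|x-y|+\Gamma(x,y)
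\]
for a smooth function $\Gamma$. The field $X$ is a random distribution, and
\eqref{mass} is the total mass of a Gaussian multiplicative chaos in the sense of
Kahane \cite{Kah}. Such measures serve as models for turbulent dissipation and
for volatility. For the planar Gaussian free field one obtains the area measure
of Liouville quantum gravity. See \cite{RV} and \cite{DS}.

We consider all methods that compute an approximation $\hM$ from finitely many
linear functionals
\[
X(\phi_1),\ X(\phi_2),\ \ldots,\ X(\phi_\nu).
\]
Local averages and Fourier, wavelet or Karhunen--Lo\`eve coefficients are of this
form. A method is \emph{non-adaptive} if $\nu$ and the $\phi_i$ are fixed. In an
\emph{adaptive} method, the choice of the next functional and the decision to
stop may depend on the values seen so far. We write $e^{\rm non}(n)$ for the
infimum of $\E|M-\hM|$ over non-adaptive methods with $\nu\le n$, and
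$e^{\rm ad}(n)$ for the infimum over adaptive methods with $\E\nu\le n$. We use
the mean error because $M$ has infinite variance for $\gamma^2\ge d$.

For linear problems under a Gaussian measure, adaption essentially does not
help \cite{TWW}. For scalar stochastic differential equations with regular
coefficients, an adaptive choice of Brownian sampling points improves only the
constant \cite{MG}, whereas for the minimum of a Brownian path it improves the
order \cite{CHH}. For multiplicative chaos it is known that a large class of
approximations converges to the same limit \cite{Ber,Sha}. The closest
quantitative results concern one particular approximation in branching models.
The fluctuations of the additive martingale about its limit are found in
\cite{HK,IKM1}, see also \cite{Cha}, and Gaussian fluctuations along stopping
lines are found in \cite{IKM2}. Subdivision into dyadic squares of comparable
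Liouville area goes back to \cite{DS} and is used, e.g., in \cite{AB,APPS}.
Information loss for spectral functionals of the Liouville measure is the
subject of \cite{Cai}. To our knowledge, the orders of $e^{\rm non}(n)$ and
$e^{\rm ad}(n)$ have not been determined for any $d$ and $\gamma$, and it was
not known whether they differ.

We determine both orders in the whole subcritical range. Put
$\theta=\gamma/\sqrt{2d}$. For non-adaptive methods we show that
\begin{equation}\label{rho}
e^{\rm non}(n)\asymp\rho_n:=
\begin{cases}
n^{-(1/2-\theta^2)}, & \gamma^2<d/2,\\
n^{-1/4}(\log n)^{-1/4}, & \gamma^2=d/2,\\
n^{-(1-\theta)^2}(\log n)^{-3\theta/2}, & \gamma^2>d/2 .
\end{cases}
\end{equation}
These are the orders that the branching results suggest for a uniform cutoff.
The point of \eqref{rho} is that no other choice of $n$ functionals does better.
For adaptive methods we show that
\begin{equation}\label{eta}
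e^{\rm ad}(n)\asymp\eta_n:=
\begin{cases}
n^{-1/2}, & \gamma^2<d,\\
n^{-1/2}(\log n)^{1/2}, & \gamma^2=d,\\
n^{-(1-\theta^2)}, & \gamma^2>d .
\end{cases}
\end{equation}
For example, for $d=2$ and $\gamma=\sqrt{8/3}$ the best non-adaptive exponent is
about $0.034$, while the best adaptive exponent is $1/3$.

The main difficulty is the lower bound in \eqref{eta}. A functional need not be
local, so a method can probe many places at once, and for $\gamma^2\ge d$ the
error comes from rare peaks of the field. We show that the observations have
almost the same law whether or not such a peak is planted at a random place. A
convexity argument then excludes cancellation between different regions.

Section 2 contains the assumptions and the basic estimates. The bounds
\eqref{rho} are proved in Section 3 and the lower bound in \eqref{eta} in
Section 4. Section 5 presents the refinement scheme, which gives the upper bound
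in \eqref{eta}. An occupation estimate for random walks is proved in the
Appendix.

\section{Preliminaries}

\subsection{The field and the admissible methods}

Let $\mathcal S$ be the space of distributions in the Sobolev space
$H^{-d/2}(\R^d)$ with support in $I$. We work under the following assumptions.
\begin{itemize}
\item[(A1)] $0<\gamma<\sqrt{2d}$.
\item[(A2)] $\Gamma$ is $C^\infty$ near $I\times I$, and $f$ is $C^\infty$ and
strictly positive near $I$.
\item[(A3)] $\E X(\phi)^2>0$ for all $\phi\in\mathcal S\setminus\{0\}$.
\end{itemize}
They hold, for instance, for the Dirichlet free field in a bounded planar domain
containing $I$. The mass \eqref{mass} is the limit in probability of the
corresponding integrals for mollifications of $X$. It is thus a function of $X$,
and it agrees with the martingale limit used below \cite{Ber,Sha}. A method may
use arbitrary $\phi_i\in\mathcal S$, and all its rules are Borel measurable. For
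random $\phi$, the value $X(\phi)$ is defined by expansion in a fixed orthonormal
basis.

We put
\[
p=2d/\gamma^2=\theta^{-2}>1 .
\]
The letters $c,C$ denote positive constants that depend only on $d$, $\gamma$,
$\Gamma$, $f$ and may change from line to line.

Fix a non-negative radial function $\psi\in C^\infty(\R^d)$ with $\int\psi^2=1$
and support in the open ball of radius $1/4$. Let $\kappa=\psi*\psi$ and
$t_k=k\log 2$. Let $W$ be an isonormal Gaussian process on
$\HH=\ell^2\oplus L^2(\R^d\times(0,\infty))$, and set $Y_k(x)=W(v_{k,x})$, where
$x\mapsto v_{0,x}$ is a smooth map into $\ell^2$ and
\[
v_{k,x}(y,s)=e^{sd/2}\psi(e^s(x-y))\,1_{(t_{k-1},t_k]}(s),\qquad k\ge1 .
\]
We call $Y_k$ the $k$-th \emph{layer} and $\sum_{k\ge0}Y_k$ a \emph{model field}.
The layers are independent, and $\E Y_k(x)^2=\log2$ for $k\ge1$. Comparison with
fields of this type is a standard device, see \cite{JSW}. We need it in the
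following form.

\begin{lem}\label{reduction}
It suffices to prove Theorems \ref{thm_non} and \ref{thm_ad} below for model
fields, for all weights $f$ as in {\rm(A2)}, and for methods that may evaluate
$W(h)$ for arbitrary $h\in\HH$.
\end{lem}

\begin{proof}
(i) The kernel $K_*(x,y)=\int_0^\infty\kappa(e^s(x-y))\,ds$ differs from
$-\log|x-y|$ by a smooth function. Its Fourier transform
$|\xi|^{-d}\int_0^{|\xi|}u^{d-1}\hat\kappa(u)\,du$ is comparable to
$(1+|\xi|)^{-d}$. Extend $K-K_*$ from $I\times I$ to a smooth symmetric periodic
function $\sum_{k,l}c_{kl}e^{i(kx-ly)}$, and put
$K_0(x,y)=\sum_{k,l}|c_{kl}|\cos(k(x-y))$. Then $K_0$ and $K_1=K_*+K_0-K$ are
smooth covariances, and $K'=K_*+K_0$ is the covariance of a model field $X'$.

The form $K'$ is an equivalent scalar product on $\mathcal S$. With respect to
it, $K_1$ is given by a non-negative trace class operator, whose eigenvalues
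$s_j$ are less than $1$ by (A3). In an eigenbasis, the coordinates of $X'$ and
of $X$ are independent normal variables with variances $1$ and $1-s_j$,
respectively. So the law of $X$ has the density
\[
\prod_j(1-s_j)^{-1/2}\exp\Big(-\frac{s_jx_j^2}{2(1-s_j)}\Big)
\]
with respect to the law of $X'$. This density is bounded and almost surely
positive. Moreover, $M$ is the same function of the field as the mass for $X'$
with the weight $f(x)\exp(\gamma^2K_1(x,x)/2)$. Boundedness of the density
transfers upper bounds on mean error and mean cost from $X'$ to $X$. Positivity
transfers lower bounds of the form $\PP(|M-\hM|\ge c\rho_n)\ge c$, and likewise
for $\eta_n$.

(ii) For a model field, the variables $X(\phi)$ are the $W(h)$ with $h$ in a
closed subspace $\HH_X$ of $\HH$. The restriction of $W$ to $\HH_X^\perp$ is
independent of $X$. Once it is fixed, a method using $W$ becomes a method using
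$X$, and non-adaptive methods stay non-adaptive. By Markov's inequality it can
be fixed so that mean cost and mean error both grow at most by a factor $3$.
\end{proof}

From now on we work in the setting of Lemma \ref{reduction}. Suppose that a
method uses at most $n$ vectors $h_1,h_2,\ldots$. Let $\OO$ be the
$\sigma$-algebra generated by the observations, and $\Pi$ the orthogonal
projection onto the span of the $h_i$. By induction on the number of steps, see
also \cite[Chapter 6]{TWW},
\begin{equation}\label{condlaw}
\text{given $\OO$, the process $W$ is Gaussian with mean $h\mapsto W(\Pi h)$ and
covariance $1-\Pi$.}
\end{equation}
Let $M^*$ be a copy of $M$ that is conditionally independent of $M$ given $\OO$,
or given a larger $\sigma$-algebra. Then $(M,\hM)$ and $(M^*,\hM)$ have the same
law, so
\begin{equation}\label{replica}
\PP(|M-\hM|\ge t)\ge\tfrac12\,\PP(|M-M^*|\ge 2t),\qquad t>0 .
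\end{equation}

Let $\FF_k$ be generated by the noise of the layers $0,\ldots,k$, with
$\FF_{-1}$ trivial. Put $\EE_{-1}=f$ and
\[
\EE_k=f\prod_{l=0}^k\exp\Big(\gamma Y_l-\frac{\gamma^2}{2}\E Y_l^2\Big),
\qquad m_k=2^{-kd}\EE_k,\qquad k\ge 0 .
\]
The measures $\EE_k\,dx$ converge almost surely to a measure $\MM$ of full
support, and $M=\MM(I)$. The total masses form a martingale that is bounded in
$L^q$ for $q<p$, see \cite{Kah,RV}. For fixed $x$, the ratios
$A_k=m_k(x)/m_{k-1}(x)$, $k\ge1$, are independent copies of a lognormal variable
$A$ with
\begin{equation}\label{momA}
2^d\,\E A^q=2^{(q-1)(\gamma^2q/2-d)} .
\end{equation}
By the \emph{standard case} we mean $f=1$ and $Y_0=0$. In this case we write
$Z^{(k)}=\int_I\EE_k\,dx$ and $Z=\lim_k Z^{(k)}$.

\subsection{Truncated expansions}

Let $\DD_k$ be the set of dyadic cubes in $I$ with side $2^{-k}$. For a cube $Q$,
let $aQ$ be the concentric cube with $a$ times its side, and let $Q^*=3Q\cap I$.
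On $I$ the layers have expansions
\begin{equation}\label{expansion}
Y_k=\sum_{Q\in\DD_k}\sum_{j\ge1}\xi_{Q,j}\,\varphi_{Q,j},\qquad
\|\varphi_{Q,j}\|_\infty+2^{-k}\|\nabla\varphi_{Q,j}\|_\infty\le Cj^{-3},
\end{equation}
where $\xi_{Q,j}=W(e_{Q,j})$ for an orthonormal system $(e_{Q,j})$ and
$\varphi_{Q,j}$ vanishes outside $Q^*$.

Indeed, let $k\ge1$, and restrict $v_{k,x}$ to those $(y,s)$ for which the point
of $I$ nearest to $y$ lies in $Q$. This gives a smooth $\HH$-valued function of
$x$ that vanishes on $I\setminus Q^*$. After a smooth cutoff outside $3Q$, expand
it in a real Fourier series on $5Q$. The coefficients, ordered by frequency,
decay faster than any power, uniformly in $Q$. Gram--Schmidt orthonormalization
of the coefficients gives the $e_{Q,j}$. Since $e_{Q,j}$ is orthogonal to the
first $j-1$ coefficients, the functions
$\varphi_{Q,j}(x)=\langle e_{Q,j},v_{k,x}\rangle$ satisfy \eqref{expansion}. The
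same argument applies to $v_{0,x}$.

A \emph{truncation} assigns to each $Q\in\DD_k$, $k\ge0$, an
$\FF_{k-1}$-measurable number $J_Q\in\{0,1,\ldots,\infty\}$. We then set
$\hE_{-1}=\mh_{-1}=f$ and
\begin{equation}\label{trunc}
\hE_k=\hE_{k-1}\exp\Big(\sum_{Q\in\DD_k}\sum_{j\le J_Q}
\Big(\gamma\xi_{Q,j}\varphi_{Q,j}-\frac{\gamma^2}{2}\varphi_{Q,j}^2\Big)\Big),
\qquad \mh_k=2^{-kd}\hE_k .
\end{equation}
Let $R_k$ be the same exponential, formed with the terms $j>J_Q$. Then
$\EE_k=\hE_kR_0\cdots R_k$, and the omitted variance satisfies
\begin{equation}\label{resid}
r_k(x):=\sum_{Q\in\DD_k}\sum_{j>J_Q}\varphi_{Q,j}(x)^2
\le C\max_{Q\in\DD_k:\,x\in Q^*}(J_Q+1)^{-4}.
\end{equation}

For $x\in I$ put $S_k=\log\mh_k(x)$ and
\[
o_k=\max\big\{|\log\mh_k(y)-\log\mh_k(x)|:\ y\in I,\ |y-x|_\infty\le2^{1-k}\big\}.
\]
We use two changes of measure, both denoted by $\PP^x$.
\begin{itemize}
\item[(a)] For any truncation, $\PP^x$ has density $\hE_k(x)/f(x)$ on $\FF_k$.
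\item[(b)] In the standard case with all $J_Q=\infty$, $\PP^x$ has density
$D_k(x)=2^{kd}m_k(x)^p$ on $\FF_k$. This is a martingale by \eqref{momA}.
\end{itemize}
If all $J_Q=\infty$, then $S_k$ is a Gaussian random walk under $\PP^x$. Its drift
is $-\mu$ in case (a) and $\mu$ in case (b), where $\mu=(d-\gamma^2/2)\log2>0$.

\begin{lem}\label{occupation}
There is $\eps\in(0,\min(1/2,p-1))$ such that the following holds in both cases,
uniformly in the truncation, in $x\in I$ and in $\lambda>0$.
\begin{itemize}
\item[\rm(i)] $\sum_{k\ge0}\E^x\exp(-\eps|S_k-\log\lambda|+2o_k)\le C$.
\item[\rm(ii)] Let $\tau$ be the first $k$ with $S_k\le\log\lambda$ in case
{\rm(a)}, and the first $k$ with $S_k\ge\log\lambda$ in case {\rm(b)}. Then
\[
\PP^x\big(1\le\tau<\infty,\ |S_\tau-\log\lambda|+o_\tau>2a\big)\le Ce^{-\eps a},
\qquad a>0 .
\]
\end{itemize}
\end{lem}

The proof is given in the Appendix. The number $\eps$ is fixed from now on.

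\subsection{Moment estimates}

Let $\Phi(u)=u^2/2$ for $|u|\le1$ and $\Phi(u)=|u|-1/2$ otherwise. This function
is convex, and $\Phi(\lambda u)\le\lambda^2\Phi(u)$ for $\lambda\ge1$. From
$|\Phi'(a+s)-\Phi'(a)|\le2\Phi'(|s|)$ we get
$\Phi(a+b)\le\Phi(a)+\Phi'(a)b+2\Phi(b)$. So martingale differences $U_i$ satisfy
the following version of the inequality of von Bahr and Esseen \cite{vBE}:
\begin{equation}\label{vbe}
\E\Phi\Big(\sum_iU_i\Big)\le2\sum_i\E\Phi(U_i).
\end{equation}

\begin{lem}\label{local}
Let $\Delta_k$, $k\ge0$, be integrable random fields on $I$ with
$\E(\Delta_k(x)\,|\,\FF_{k-1})=0$. Suppose that for each $Q\in\DD_k$ the
restriction of $\Delta_k$ to $Q$ is determined by $\FF_{k-1}$ and by the
$\xi_{Q',j}$ with $Q'\in\DD_k$, $Q'\subset Q^*$. If the series on the left
converges almost surely, then
\[
\E\Phi\Big(\sum_k\int_I\Delta_k\,dx\Big)
\le C\sum_k2^{kd}\int_I\E\Phi\big(2^{-kd}\Delta_k(x)\big)\,dx .
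\]
\end{lem}

\begin{proof}
Apply \eqref{vbe} and Fatou's lemma to the sum over $k$. Split $\DD_k$ into $3^d$
classes in each of which the sets $Q^*$ do not overlap. Within a class, the
integrals $\int_Q\Delta_k$ are centered and independent given $\FF_{k-1}$. So
$\E\Phi(\int_I\Delta_k)\le C\sum_Q\E\Phi(\int_Q\Delta_k)$ by \eqref{vbe}. Now use
Jensen's inequality on each cube.
\end{proof}

Define
\[
\Psi(u)=\sum_{j\ge0}2^{jd}\,\E\Phi(uA_1\cdots A_j),\qquad
\omega(u)=\begin{cases}u^2,&p>2,\\ u^2\log(e+1/|u|),&p=2,\\ |u|^p,&p<2.\end{cases}
\]
The function $\omega$ increases on $(0,\infty)$, and
\begin{equation}\label{omega}
\omega(\lambda u)\le\lambda^2\omega(u)\ \ (\lambda\ge1),\qquad
\omega(\lambda u)\le C\lambda^{1+\eps}\omega(u)\ \ (0<\lambda\le1),\qquad
n\,\omega\Big(\frac1{n\eta_n}\Big)\le C .
\end{equation}

\begin{lem}\label{tail}
We have $\Psi\le C\omega$ and $\E\Phi(uZ)\le C\omega(u)$. More generally, in the
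standard case let $\tau(x)$, $x\in I$, be a bounded measurable family of stopping
times, and put $Z^\tau=\int_I\EE_{\tau(x)}(x)\,dx$. Then
$\E\Phi(uZ^\tau)\le C\omega(u)$.
\end{lem}

\begin{proof}
For $p>2$ use $\Phi(u)\le u^2$ and $2^d\E A^2<1$. For $p\le2$, the change of
measure (b) gives
\[
\Psi(u)=|u|^p\sum_{j\ge0}\E^x\chi(\log|u|+S_j),\qquad \chi(s)=e^{-ps}\Phi(e^s).
\]
A Gaussian random walk with positive drift, started at $0$, visits $[s,s+1]$ at
most $C\min(1,e^{cs})$ times on average. We have $\chi(s)\le e^{-c|s|}$ for
$p<2$, and $\chi(s)\le\min(1,e^{-s})$ for $p=2$. Hence $\Psi\le C\omega$.

Lemma \ref{local} with $\Delta_k=u1_{\{\tau\ge k\}}(\EE_k-\EE_{k-1})$ gives
$\E\Phi(u(Z^\tau-1))\le C\Psi(u)$. Since $\Phi\le\Psi$, the bound for $Z^\tau$
follows. Fatou's lemma gives the bound for $Z$.
\end{proof}

We also use Kahane's inequality \cite{Kah,RV}. Let $U$ and $V$ be centered,
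piecewise continuous Gaussian fields on a bounded set $B$ with
$\E U(x)U(y)\le\E V(x)V(y)+a$, and let $\zeta\sim N(0,a)$ be independent of $V$.
Then, for concave $F\ge0$,
\begin{equation}\label{kahane}
\E F\Big(\int_Be^{U-\E U^2/2}\,dx\Big)\ge
\E F\Big(e^{\zeta-a/2}\int_Be^{V-\E V^2/2}\,dx\Big).
\end{equation}
The field $X_k=Y_1+\dots+Y_k$ is stationary. Its covariance has gradient at most
$C2^k$, and
\begin{equation}\label{cov}
\E X_k(x)X_k(y)=\min(t_k,-\log|x-y|)+O(1),\qquad x,y\in I .
\end{equation}

\begin{lem}\label{square}
Let $V_k=2^{-kd}\int_I\EE_k^2\,dx$ and $k\ge1$. Then
$\E V_k^{1/2}\le C\rho_{2^{kd}}$. In the standard case, $V_k/\rho_{2^{kd}}^2$
converges in law to a strictly positive random variable.
\end{lem}

\begin{proof}
The factor $\EE_0$ is independent of $X_k$ and has an integrable maximum. So it
suffices to treat the standard case. Then $V_k=2^{-k(d-\gamma^2)}N_k$ with
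$N_k=\int_I\exp(2\gamma X_k-2\gamma^2t_k)\,dx$. Put $b=2\theta\in(0,2)$ and
\[
u_k=1\ \ (b<1),\qquad u_k=k^{1/2}\ \ (b=1),\qquad
u_k=k^{3b/2}\,2^{kd(b-1)^2}\ \ (b>1).
\]
For a smooth, non-negative, compactly supported $\kappa$, the variables $u_kN_k$
converge in law to a strictly positive limit. This is proved in \cite{Kah} for
$b<1$, in \cite{DRSV} for $b=1$, and in \cite[Theorem 2.2]{MRV} for $b>1$. As
$2^{-k(d-\gamma^2)}/u_k$ is a constant multiple of $\rho_{2^{kd}}^2$, the second
claim follows.

It remains to bound $\E(u_kN_k)^{1/2}$, which is trivial for $b<1$. Let $b\ge1$.
Halve $I$ cyclically in the coordinates, and attach to the first $kd$ generations
of this binary tree a branching random walk with $N(0,d^{-1}\log2)$ steps. Define
$N_k'$ like $N_k$, with this walk in place of $X_k$. By \cite[Section 4]{BKNSW},
\[
\sup_k\PP(u_kN_k'>\lambda)\le C_s\lambda^{-s},\qquad\lambda\ge1,
\]
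for every $s<1/b$. Since $1/b>1/2$, the means $\E(u_kN_k')^{1/2}$ are bounded. By
\eqref{cov}, the covariance of the walk exceeds that of $X_k$ at most by a
constant. So \eqref{kahane} gives $\E N_k^{1/2}\le C\,\E(N_k')^{1/2}$.
\end{proof}

\section{The non-adaptive case}

The following theorem gives \eqref{rho}, with a lower bound that holds even in
probability.

\begin{thm}\label{thm_non}
Assume {\rm(A1)--(A3)} and let $n\ge2$. Every non-adaptive method with $n$
evaluations satisfies
\[
\PP\big(|M-\hM|\ge c\rho_n\big)\ge c ,
\]
and there is such a method with $\E|M-\hM|\le C\rho_n$.
\end{thm}

\subsection{Remarks}

(i) The transition at $\gamma^2=d/2$ occurs where the fourth moment of $M$
becomes infinite. The upper bound is attained by a spatially uniform truncation
of \eqref{expansion}. So no other expansion of the field, including the
Karhunen--Lo\`eve expansion, gains more than a constant factor.

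(ii) Neuenkirch \cite{Neu} bounds the error of a conditional expectation from
below by projecting it onto the first Wiener chaos, for equations driven by
fractional Brownian motion. With arbitrary functionals, a single evaluation
removes the first chaos. We therefore use the second chaos, after conditioning
on all but finitely many coordinates.

\subsection{Proof of the upper bound in Theorem \ref{thm_non}}

Fix $k\ge1$. Take $J_Q=\lfloor2^{(k-l)d/2}\rfloor$ for $Q\in\DD_l$ with $l\le k$,
and $J_Q=0$ otherwise. The method $\hM=\int_I\hE_k\,dx$ uses at most $C2^{kd}$
evaluations, and
\begin{equation}\label{split}
M-\hM=\sum_{l=0}^k\int_IG_l(R_l-1)\,dx+\sum_{l>k}\int_I\EE_{l-1}(R_l-1)\,dx,
\qquad G_l=\hE_kR_0\cdots R_{l-1}.
\end{equation}
The covariance of $R_l$ is bounded by $C\max r_l$ and vanishes at distances above
$C2^{-l}$. So for a field $G$ independent of $R_l$ and any partition
$\mathcal P$ of $I$,
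\begin{equation}\label{range}
\E\Big(\sum_{B\in\mathcal P}\Big(\int_BG(R_l-1)\,dx\Big)^2\,\Big|\,G\Big)
\le C\,2^{-ld}\max r_l\int_IG^2\,dx .
\end{equation}

For $l\le k$ we have $r_l\le C2^{-2(k-l)d}$ by \eqref{resid}. Also, $G_l$ is a
conditional expectation of $\EE_k$, so that
$\E\|G_l\|_{L^2(I)}\le\E\|\EE_k\|_{L^2(I)}$. The $l$-th term of \eqref{split}
thus has mean absolute value at most $C2^{-(k-l)d/2}\E V_k^{1/2}$. For $l>k$ the
corresponding bound is $C\,\E V_{l-1}^{1/2}$. Lemma \ref{square} yields
\[
\E|M-\hM|\le C\sum_{l\ge k}\rho_{2^{ld}}\le C\rho_{2^{kd}} .
\]
Choose the largest $k$ that needs at most $n$ evaluations. For the finitely many
remaining $n$ take $\hM=0$. \qed

Using \eqref{range} with $\mathcal P=\DD_k$ for the terms $l>k$, and
$\sum_{Q\in\DD_k}(\int_Q\EE_k)^2\le V_k$, we obtain in the same way
\begin{equation}\label{cells}
\E\Big(\sum_{Q\in\DD_k}\MM(Q)^2\Big)^{1/2}\le C\rho_{2^{kd}} .
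\end{equation}

\subsection{Proof of the lower bound in Theorem \ref{thm_non}}

We may assume that $n$ is large. Let $k$ be minimal with $N=2^{kd}\ge4n$, and
write $\rho=\rho_N$.

(i) For $Q\in\DD_k$ let $e_Q\in\HH$ be the normalized indicator of
$\frac12Q\times(t_k,t_{k+1}]$. Put $\xi_Q=W(e_Q)$ and
$\varphi_Q(x)=\gamma\langle e_Q,v_{k+1,x}\rangle$. The function $\varphi_Q$ is
supported in $Q$ and is a rescaled copy of a fixed non-zero continuous function.
Let $\GG$ be generated by $W$ on the orthogonal complement of the $e_Q$. Then
\[
M=\sum_QF_Q(\xi_Q),\qquad
F_Q(t)=\int_Qe^{t\varphi_Q-\varphi_Q^2/2}\,d\widetilde\MM,\qquad
\widetilde\MM=\E(\MM\,|\,\GG).
\]
Set $a_Q=\int\varphi_Q^2\,d\widetilde\MM$ and $b_Q=\widetilde\MM(Q)$.

Condition on $\GG$. The observations then amount to $\Pi'\xi$, where $\Pi'$ is a
deterministic orthogonal projection in $\R^N$ of rank at most $n$. The component
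of $M$ in the second Wiener chaos of $\xi$ is
$\frac12\sum_Qa_Q(\xi_Q^2-1)$, with matrix $\Theta=\operatorname{diag}(a_Q)$.
Conditioning on $\Pi'\xi$ preserves each chaos and replaces $\Theta$ by
$\Pi'\Theta\Pi'$. Let $M^*$ be a conditionally independent copy of $M$ given $\GG$
and $\Pi'\xi$. With Hilbert--Schmidt norms,
\[
\E\big((M-M^*)^2\,|\,\GG\big)\ge\|\Theta-\Pi'\Theta\Pi'\|^2
\ge\|\Theta\|^2-\|\Pi'\Theta\|^2
=\sum_Qa_Q^2(1-\Pi'_{QQ})\ge\frac12\sum_{Q\in\mathcal A}a_Q^2 .
\]
Here $\mathcal A=\{Q:\Pi'_{QQ}\le1/2\}$ is deterministic, and
$|\mathcal A|\ge N-2n\ge N/2$. Given $\GG$, the $F_Q(\xi_Q)$ are independent with
$L^4$-norm at most $Cb_Q$. Hence
$\E((M-M^*)^4\,|\,\GG)\le C(\sum_Qb_Q^2)^2$.

By the Paley--Zygmund inequality and \eqref{replica}, it suffices to show that
the bounds $\sum_Q b_Q^2\le C\rho^2$ and $\sum_{\mathcal A}a_Q^2\ge c\rho^2$ hold
together with probability at least $c$. By \eqref{cells} and the inequalities of
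Jensen and Markov, the first one fails with arbitrarily small probability if $C$
is large. So it remains to prove
\begin{equation}\label{goodsum}
\PP\Big(\sum_{Q\in\mathcal A}a_Q^2\ge c\rho^2\Big)\ge c .
\end{equation}

(ii) Since $\min\EE_0$ is positive and independent of the other layers, we may
assume the standard case. Write $\widetilde\MM(dx)=\EE_k(x)\mathcal N(dx)$, where
$\mathcal N$ is independent of $\FF_k$. The variables
$z_Q=2^{kd}\int\varphi_Q^2\,d\mathcal N$ are strictly positive, with a law that
depends neither on $Q$ nor on $k$. Choose $c_0$ with $\PP(z_Q<c_0)\le1/8$, and
let $B$ be the union of the cubes $Q\in\mathcal A$ with $z_Q\ge c_0$. With
probability at least $3/4$, its volume satisfies $|B|\ge1/4$. We condition on
such an $\mathcal N$.

Let $\overline X$ be the field that equals, on each of these cubes, the average
of $X_k$ with respect to $\varphi_Q^2\,d\mathcal N$. By Jensen's inequality,
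\[
\rho^{-2}\sum_{Q\in\mathcal A}a_Q^2\ge c_0^2\,\overline V,\qquad
\overline V=\rho^{-2}2^{-kd}\int_Be^{2\gamma\overline X-\gamma^2t_k}\,dx .
\]
Define the random measure
$\mathcal V(dx)=\rho^{-2}2^{-kd}e^{2\gamma X_k(x)-\gamma^2t_k}\,dx$ on $\R^d$, and
let $F(u)=\min(1,u)$. The field $\overline X$ is Gaussian, and its covariance
differs from that of $X_k$ at most by a constant. So \eqref{kahane} gives
$\E F(\overline V)\ge c\,\E F(\mathcal V(B))$.

Finally, $F(\mathcal V(B+z))\ge\mathcal V((B+z)\cap I)/\max(1,\mathcal V(I))$.
Integrating over $z\in[-1,1]^d$ and using stationarity, we get
\[
2^d\,\E F(\mathcal V(B))\ge|B|\,\E F(\mathcal V(I)).
\]
The right-hand side is bounded below by Lemma \ref{square}. Thus
$\E F(\overline V)\ge c$, which implies \eqref{goodsum}. \qed

\section{The adaptive case}

We now allow the functionals and their number to depend on earlier observations.

\begin{thm}\label{thm_ad}
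Assume {\rm(A1)--(A3)} and let $n\ge2$. Every adaptive method with at most $n$
evaluations on average satisfies
\[
\PP\big(|M-\hM|\ge c\eta_n\big)\ge c ,
\]
and there is such a method with $\E|M-\hM|\le C\eta_n$.
\end{thm}

The upper bound follows from Theorem \ref{thm_scheme} in the next section.

\subsection{Remarks}

(i) Comparing Theorems \ref{thm_non} and \ref{thm_ad}, we see that adaption
strictly improves the exponent for every $\gamma$. For $\gamma^2>d$, a
non-adaptive method needs $n^{(1+\theta)/(1-\theta)+o(1)}$ evaluations to match
$n$ adaptive ones. This power tends to infinity as $\gamma\to\sqrt{2d}$.

(ii) The order $\eta_n$ is that of the fluctuations of an average of $n$
independent variables with tail $t^{-p}$. Accordingly, the proof finds in $M$ a
large multiple of $n$ independent copies of $Z$, each with weight of order $1/n$.
It then shows that $n$ functionals cannot predict their joint contribution.

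(iii) We do not treat the critical case $\gamma^2=2d$, and we do not determine
asymptotic constants.

\subsection{Proof of the lower bound in Theorem \ref{thm_ad}}

For $Q\in\DD_k$ let $\mathcal T_Q=\frac32Q\times(t_k,\infty)$. The noise in
$\mathcal T_Q$ determines the layers $Y_l$, $l>k$, on $Q$. It has no influence on
the layers $l\le k$, nor on any layer outside the interior of $2Q$.

\begin{prop}\label{blocks}
There are constants $c_1$, $\Lambda$ such that for all large $N$, with
$\delta=c_1/N$, the following holds. On an event $\Omega_0$ of probability at
least $c$ there are random cubes $Q_i\in\DD_{k_i}$, $i=1,\ldots,N$, with these
properties.
\begin{itemize}
\item[\rm(i)] The cubes $2Q_i$ do not overlap, $3Q_i\subset I$, and
$\delta/\Lambda\le m_{k_i}\le\Lambda\delta$ on $3Q_i$.
\item[\rm(ii)] Let $\GG$ be generated by $\Omega_0$, the cubes, and the noise
outside $\bigcup_i\mathcal T_{Q_i}$, including layer $0$. Given $\GG$, on
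$\Omega_0$, the noises in the sets $\mathcal T_{Q_i}$ are independent white
noises, and $m_{k_i}$ is known on $Q_i$.
\item[\rm(iii)] $\E\big(|M-\E(M\,|\,\GG)|^{1+\eps/2};\Omega_0\big)\le
C\eta_N^{1+\eps/2}$.
\end{itemize}
\end{prop}

\begin{proof}
Call $Q\in\DD_k$ \emph{good} if $3Q\subset I$ and
$\delta/\Lambda\le m_k\le\Lambda\delta$ on $3Q$. Go through all dyadic cubes in a
fixed order of non-decreasing level. Select a cube if it is good and is not
contained in $3Q'$ for a previously selected $Q'$. Let $Q_1,Q_2,\ldots$ be the
selected cubes, and $\Omega_0$ the event that there are at least $N$ of them.

A dyadic cube $Q$ of level $l\ge k_i$ that is not contained in $3Q_i$ has distance
at least $2^{-k_i}$ from $Q_i$ in the maximum norm. This gives (i). For $l>k_i$
it also shows that $3Q$ and $2Q_i$ do not overlap. So whenever the selection
needs $m_l$ on $3Q$, these values do not depend on the noise in
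$\mathcal T_{Q_i}$. For $l\le k_i$ this is clear. Hence the event that
$Q_1,\ldots,Q_N$ are given cubes is determined by the noise outside their sets
$\mathcal T_{Q_i}$, and (ii) follows.

Next let $U$ be the union of all good cubes. For $x\in[1/4,3/4]^d$ apply
Lemma \ref{occupation}(ii) in case (a), with all $J_Q=\infty$ and
$\lambda=\delta$. The time $\tau$ is finite $\PP^x$-almost surely, and
$\PP^x(\tau\le2)\to0$ uniformly as $\delta\to0$. So for large $\Lambda$ and small
$\delta$, the cube of level $\tau$ containing $x$ is good with
$\PP^x$-probability at least $1/2$. Summing over the values of $\tau$ and using
$\E(\MM(dx)\,|\,\FF_k)=\EE_k(x)\,dx$, we get $\E\MM(U)\ge c_2>0$.

The cubes $3Q_i$ cover $U$. For $Q\in\DD_k$, the event $\{Q_i=Q\}$ lies in
$\FF_k$. On this event, $\MM(3Q)$ is at most $\Lambda\delta$ times a sum of $3^d$
copies of $Z$ that are independent of $\FF_k$. Therefore
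\[
\E(M;\Omega_0)\ge\E\MM(U)-\E(\MM(U);\Omega_0^c)\ge c_2-3^d\Lambda\delta N\ge c_2/2
\]
if $c_1$ is small. Since $M$ is integrable, $\PP(\Omega_0)\ge c$.

Given $\GG$, on $\Omega_0$, the variable $M$ is a constant plus the sum of the
independent variables $\MM(2Q_i)$. By \eqref{vbe}, the above bound on
$\MM(3Q_i)$, Lemma \ref{tail} and \eqref{omega},
\[
\E\Big(\Phi\Big(\frac{M-\E(M\,|\,\GG)}{u\eta_N}\Big);\Omega_0\Big)
\le CN\omega\Big(\frac1{uN\eta_N}\Big)\le Cu^{-1-\eps},\qquad u\ge1 .
\]
This bounds the probability of $\Omega_0\cap\{|M-\E(M\,|\,\GG)|>u\eta_N\}$ by
$Cu^{-1-\eps}$, which gives (iii).
\end{proof}

After rescaling, the noises in the sets $\mathcal T_{Q_i}$ become independent
white noises $W_1,\ldots,W_N$ on $\frac32I\times(0,\infty)$. Each of them drives a
copy of the standard case, and we call them \emph{blocks}. Given $\GG$, a method
for $W$ is a method for the blocks. If $g$ is a functional of one block, we write
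$g_i=g(W_i)$. In particular, $Z_i=\int_{Q_i}m_{k_i}^{-1}\,d\MM$.

In the next two statements, $W=(W_1,\ldots,W_N)$ is observed by an adaptive method
with at most $n$ evaluations. For a vector $h$ and a probability density $L$ put
\[
|h|_*=(\E\|\Pi h\|^2)^{1/2},\qquad \tv(L)=\E\big(1-\E(L\,|\,\OO)\big)_+ .
\]
Then $|\cdot|_*$ is a seminorm, and $\E W(\Pi h)^2=|h|_*^2$ by \eqref{condlaw}.
The number $\tv(L)$ is the total variation distance between the laws of the
observations under $\PP$ and under $L\,d\PP$. It is convex and $L^1$-continuous in
$L$.

Write $h^{(i)}$ for the copy of a vector $h$ in block $i$. Since $v_{k,x}$ is
supported within distance $2^{-k}$ of $x$, the Cauchy--Schwarz inequality gives
$\sum_i\int_I\langle u,v_{k,x}^{(i)}\rangle^2dx\le C2^{-kd}\|u\|^2$ for every $u$.
Summing over an orthonormal basis of the range of $\Pi$, we obtain
\begin{equation}\label{average}
\frac1N\sum_{i=1}^N\int_I\sum_{k\ge1}|v^{(i)}_{k,x}|_*\,dx\le C\sqrt{n/N},
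\qquad\text{and similarly}\qquad
\frac1N\sum_{i=1}^N|h^{(i)}|_*\le\|h\|\sqrt{n/N}.
\end{equation}
Averaging of this kind is familiar from adaptive sensing, see \cite{ACD}. Part
(ii) of the next lemma extends it to signals that depend on the noise.

\begin{lem}\label{compare}
{\rm(i)} $\tv\big(\exp(W(h)-\|h\|^2/2)\big)\le2|h|_*$.

{\rm(ii)} Let $u_1,\ldots,u_j$ be orthonormal, and let the density $L$ be a
function of $\zeta=(W(u_k))_{k\le j}$. If $b\ge1$ and $\E(L\zeta_k^2)\le b$ for all
$k$, then $\tv(L)\le6b\sum_k|u_k|_*$.
\end{lem}

\begin{proof}
(i) By \eqref{condlaw}, the conditional expectation equals
$\exp(W(\Pi h)-\|\Pi h\|^2/2)$. This is at least $1-|W(\Pi h)|-\|\Pi h\|$.

(ii) Given $\OO$, the vector $\zeta$ has law $N(a,1-\Sigma)$, where
$a_k=W(\Pi u_k)$ and $\Sigma_{kl}=\langle\Pi u_k,u_l\rangle$. Put
$s=\sum_k(|a_k|+\|\Pi u_k\|)$, and suppose that $s\le1/2$. Then $\|\Sigma\|\le1/4$
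and $(1-\Sigma)^{-1}\le1+2\Sigma$. So the density $\ell$ of $N(a,1-\Sigma)$ with
respect to the standard normal law satisfies
\[
\log\ell(z)\ge\langle a,z\rangle-\frac{|a|^2}{2}
-\Big(\sum_k\|\Pi u_k\|\,|z_k-a_k|\Big)^2 .
\]
Let $\pi$ be the law of $\zeta$ under $L\,d\PP$. Then
\[
\E(L\,|\,\OO)=\int\ell\,d\pi\ge1+\int\log\ell\,d\pi
\ge1-s\sqrt b-\frac{s^2}2-s^2\Big(\sqrt b+\frac12\Big)^2\ge1-3bs .
\]
For $s>1/2$ the bound $\E(L\,|\,\OO)\ge1-3bs$ is trivial. Finally,
$\E s\le2\sum_k|u_k|_*$.
\end{proof}

We now construct a convex test functional that is strongly correlated with $Z$,
in a way the method cannot detect.

\begin{prop}\label{test}
Fix $r\ge4$. For all large $N$ there are a number $\beta>0$, a density $L$ on one
block, and a convex functional $g\ge0$ of one block such that
\begin{itemize}
\item[\rm(T1)] $\E(L-Zg/\beta)_+\le10^{-2}$ and $\E g\le10^{-4}\beta$,
\item[\rm(T2)] $\eta_N\,\|\sum_{i\le N}(g_i-\E g)\|_r\le C\beta$,
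\item[\rm(T3)] $N^{-1}\sum_{i\le N}\tv(L_i)\le C\sqrt{n/N}$ for every adaptive
method with at most $n$ evaluations.
\end{itemize}
The constants may depend on $r$.
\end{prop}

\begin{proof}
For (T2) we use Rosenthal's inequality,
$\|\sum_i(g_i-\E g)\|_r\le C(N^{1/2}\|g\|_2+N^{1/r}\|g\|_r)$.

(i) Let $p>2$. Let $e$ be the normalized indicator of $\frac32I\times(0,t_1]$.
Then $\langle e,v_{1,x}\rangle$ is a positive constant on $I$. Put
\[
g=e^{aW(e)-a^2/2},\qquad \beta=\E(Zg)=e^{a\gamma\langle e,v_{1,x}\rangle},
\qquad L=Zg/\beta,
\]
with $a$ chosen so that $\beta=10^4$. Then (T1) and (T2) hold. The density $L$ is
the $L^1$-limit of $Z^{(l)}g/\beta$. The latter is the average over $x\in I$ of the
densities in Lemma \ref{compare}(i) with $h=ae+\gamma\sum_{k=1}^lv_{k,x}$. So (T3)
follows from \eqref{average}.

(ii) Let $p=2$, that is, $\gamma^2=d$. Put $j=\lfloor a\log N\rfloor$,
$g=Z^{(j)}$, $\beta=\E(Zg)=\E g^2$ and $L=Zg/\beta$. By \eqref{cov}, the kernel
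$w(x,y)=\exp(d\,\E X_j(x)X_j(y))$ satisfies
\[
\beta=\int_{I^2}w\,dx\,dy\asymp j,\qquad \sup_x\int_Iw(x,y)\,dy\le Cj .
\]
So (T1) holds for large $N$. Jensen's inequality gives $\|g\|_r\le e^{Cj}$. For
small $a>0$ we thus have $\|\sum_i(g_i-\E g)\|_r\le C(N\log N)^{1/2}$, and (T2)
follows. The density $Z^{(l)}g/\beta$, $l\ge j$, is a mixture of the densities in
Lemma \ref{compare}(i) with
$h=\gamma\sum_{k=1}^lv_{k,x}+\gamma\sum_{k=1}^jv_{k,y}$. The mixing density
$w(x,y)/\beta$ has bounded marginals. So (T3) again follows from \eqref{average}.

(iii) Let $p<2$, and put $T=N^{1/p}$. We use the change of measure (b) and the
first time $\tau=\tau(x)$ at which $m_k(x)\ge T$. Its law under $\PP^x$ does not
depend on $x$. By Lemma \ref{occupation}(ii), there are a constant $C_1$ and an
integer $j=j(N)$ such that
\[
B(x)=\{\tau\le j,\ m_\tau(x)\le C_1T,\ o_\tau\le\log C_1\}
\]
has $\PP^x$-probability at least $1-10^{-3}$ for all $x$. Define
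\[
L=\int_ID_{\tau\wedge j}(x)\,dx,\qquad L'=\int_I1_{B(x)}D_\tau(x)\,dx .
\]
Then $L$ is a density, $L'\le L$, and $\E(L-L')\le10^{-3}$.

The density $D_{\tau\wedge j}(x)$ is a function of $Y_1(x),\ldots,Y_j(x)$, and it
gives each of these variables a bounded predictable drift. So
Lemma \ref{compare}(ii) applies with $u_k=v_{k,x}/\sqrt{\log2}$ and a constant
$b$. Together with \eqref{average} this proves (T3).

Since $D_k=m_k^{p-1}\EE_k$, we have $L'\le(C_1T)^{p-1}Z^{\tau\wedge j}$.
Lemma \ref{tail} gives $\E(Z^{\tau\wedge j};Z^{\tau\wedge j}>t)\le Ct^{1-p}$.
Hence, for a large constant $C_2$,
\begin{equation}\label{exc1}
\E(L';\,L'>C_2T^p)\le10^{-3}.
\end{equation}
On $B(x)$ we have $m_\tau\ge T/C_1$ on the cube of level $\tau$ containing $x$. So
$\min(Z^{(j)},Z)$ is at least $T/C_1$ times a copy of $\inf_lZ^{(l)}$ that is
independent of $\FF_\tau$. This infimum is almost surely positive. Hence, for a
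large constant $C_3$,
\begin{equation}\label{exc2}
\E\big(L';\,\min(Z^{(j)},Z)<T/C_3\big)\le10^{-3}.
\end{equation}

Now set
\[
g=\big(1+\log(C_3Z^{(j)}/T)\big)_+,\qquad \beta=\frac{T^{1-p}}{C_2C_3}.
\]
By H\"older's inequality $\log Z^{(j)}$ is a convex functional of the noise, and
so is $g$. Outside the events in \eqref{exc1} and \eqref{exc2} we have
$Zg\ge T/C_3\ge\beta L'$. Thus $\E(L-Zg/\beta)_+\le3\cdot10^{-3}$.
Lemma \ref{tail} also gives $\PP(g>u)\le CT^{-p}e^{-pu}$ for $u\ge0$. So $\E g$,
$\E g^2$ and $\E g^r$ are at most $CT^{-p}=C/N$. This completes (T1) for large
$N$. It also gives (T2), because $\eta_N=T^{1-p}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_ad}]
Suppose first that the method never uses more than $n$ evaluations. Put
$q=1+\eps/2$ and fix $r\ge4$ with $1/q+1/r<1$. Let $N$ be a fixed multiple of
$n$, so large that Propositions \ref{blocks} and \ref{test} apply and the bound in
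(T3) is at most $10^{-2}$. In steps (i)--(iii) we work under
$\PP(\,\cdot\,|\,\Omega_0)$ and include $\GG$ in $\OO$. The symbols $W$ and $\Pi$
refer to the blocks.

(i) Let $W^\flat(h)=W(2\Pi h-h)$ be the noise with its unobserved part reflected.
By \eqref{condlaw}, $W^\flat$ and $W$ have the same law given $\OO$. Put
\[
\tilde g_i=\tfrac12\big(g_i(W)+g_i(W^\flat)\big)-\E(g_i\,|\,\OO),
\qquad G=\sum_{i=1}^N\tilde g_i .
\]
Then $\E(\tilde g_i\,|\,\OO)=0$, and $\|G\|_r\le C\beta/\eta_N$ by (T2). For a
vector $h$ and $u=h-\Pi h$, the Cameron--Martin formula and the convexity of $g$
give
\[
\E\big(e^{W(h)}\tilde g_i\,|\,\OO\big)=\E\big(e^{W(h)}\,|\,\OO\big)\,
\E\Big(\frac{g_i(W+u)+g_i(W-u)}2-g_i(W)\,\Big|\,\OO\Big)\ge0 .
\]
This is an elementary case of the correlation inequality for convex functions in
\cite{Hu}.

Given $\GG$, each $\EE_l(x)$ is a positive multiple of such an exponential. Let
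$l\to\infty$, with $\sup_l\int_I\EE_l\in L^q$ as dominating variable. It follows
that $\E(\tilde g_i\int w\,d\MM\,|\,\OO)\ge0$ for every bounded, piecewise
continuous, $\GG$-measurable $w\ge0$. By Proposition \ref{blocks}, each $Z_j$ is
an integral of this kind, and so is $M-(\delta/\Lambda)\sum_jZ_j$. Dropping
non-negative terms, we obtain
\begin{equation}\label{diag}
\E(MG)\ge\frac\delta\Lambda\sum_{i=1}^N\E(Z_i\tilde g_i)
\ge\frac\delta\Lambda\sum_{i=1}^N
\E\Big(\frac12\E(Z_ig_i\,|\,\OO)-\E(Z_i\,|\,\OO)\,\E(g_i\,|\,\OO)\Big)_+ .
\end{equation}
The last step uses both $\E(Z_i\tilde g_i\,|\,\OO)\ge0$ and
$Z_ig_i(W^\flat)\ge0$.

(ii) Choose $i$ uniformly at random. By (T1) and (T3), the variable
$(1-\E(Z_ig_i\,|\,\OO)/\beta)_+$ has mean at most $0.02$. By Markov's inequality,
the bounds
\[
\E(Z_ig_i\,|\,\OO)\ge\beta/2,\qquad \E(Z_i\,|\,\OO)\le10,\qquad
\E(g_i\,|\,\OO)\le\beta/100
\]
hold together with probability at least $0.85$. The bracket in \eqref{diag} is
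then at least $0.15\beta$. Since $\delta N=c_1$, we get $\E(MG)\ge c\beta$.

(iii) Let $M^*$ be a conditionally independent copy of $M$ given $\OO$. Then
$\E(M^*G)=0$, and $\|M-M^*\|_q\le C\eta_N$ by Proposition \ref{blocks}(iii). For
$t>0$, H\"older's inequality yields
\[
c\beta\le\E\big((M-M^*)G\big)
\le Ct\beta+C\beta\,\PP\big(|M-M^*|\ge t\eta_N\big)^{1-1/q-1/r}.
\]
For a small constant $t$, the last probability is therefore at least $c$. By
\eqref{replica} and $\PP(\Omega_0)\ge c$, there is $c_3>0$ such that, under the
original measure, $\PP(|M-\hM|\ge c_3\eta_n)\ge c_3$.

(iv) If only $\E\nu\le n$, stop the method after $n'=\lceil2n/c_3\rceil$
evaluations. This changes the output with probability at most $c_3/2$. Since
$\eta_{n'}\ge c\eta_n$, the claim follows.
\end{proof}

\section{The refinement scheme}

We now describe a method for model fields that attains the order $\eta_n$. It
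spends evaluations where the current estimate of the local mass exceeds a
threshold $\delta>0$.

Start with $\hE_{-1}=\mh_{-1}=f$. For $k=0,1,\ldots$, set
\begin{equation}\label{scheme}
J_Q=\Big\lfloor\Big(\delta^{-1}\max_{Q^*}\mh_{k-1}\Big)^{1/2}\Big\rfloor,
\qquad Q\in\DD_k ,
\end{equation}
evaluate $\xi_{Q,j}$ for $j\le J_Q$, and compute $\hE_k$ from \eqref{trunc}. Stop
at the first level $k$ at which all $J_Q$ vanish, and return
$\hM=\int_I\hE_k\,dx$. Rule \eqref{scheme} would give $J_Q=0$ at all later levels
as well.

\begin{thm}\label{thm_scheme}
For $n\ge2$ and $\delta=1/n$, the scheme \eqref{scheme} uses at most $Cn$
evaluations on average, and
\[
\E|M-\hM|\le C\eta_n .
\]
\end{thm}

After replacing $n$ by $\lfloor n/C\rfloor$, this and Lemma \ref{reduction} give
the upper bound in Theorem \ref{thm_ad}.

\subsection{Remarks}

(i) One run of the scheme approximates the whole measure. For every deterministic
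measurable $w$ with $|w|\le1$ we have
$\E|\int w\,d\MM-\int w\hE_k\,dx|\le C\eta_n$, where $k$ is the final level. To
see this, multiply $\Delta_k$ by $w$ in the proof below.

(ii) The subdivision in \cite{DS} is defined through the true masses of the
squares, which a method does not know. Rule \eqref{scheme} uses only the
coefficients evaluated so far, and $\hM$ is the conditional expectation of $M$
given these coefficients. Our cost counts evaluations only. It does not include
the arithmetic needed for the maxima and the final integral.

\subsection{Proof of Theorem \ref{thm_scheme}}

Write $w_k(x)=\exp(-\eps|\log(\mh_k(x)/\delta)|)$. By Lemma \ref{occupation}(i),
\begin{equation}\label{occ}
\sum_{k\ge0}\int_I\E\big(\hE_k\,w_k\,e^{2o_k}\big)\,dx\le C .
\end{equation}

(i) We first bound the cost. Level $0$ needs at most $C\delta^{-1/2}$ evaluations.
Let $Q\in\DD_{k+1}$, $x\in Q$ and $u=\delta^{-1}\max_{Q^*}\mh_k$. Then
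$J_Q\le ue^{-\eps|\log u|}$, and $\log u$ differs from $\log(\mh_k(x)/\delta)$ at
most by $o_k(x)$. Hence $J_Q\le\delta^{-1}\mh_k(x)w_k(x)e^{2o_k(x)}$. Averaging
over $x\in Q$ gives
\[
J_Q\le2^d\delta^{-1}\int_Q\hE_k\,w_k\,e^{2o_k}\,dx .
\]
By \eqref{occ}, the mean cost is at most $C/\delta$. In particular, the scheme
stops almost surely.

(ii) Let $\eta=\eta_n$. Both $\EE_k(x)$ and $\hE_k(x)$ are martingales with
respect to $(\FF_k)$. Lemma \ref{local} with
$\Delta_k=\eta^{-1}\big((\EE_k-\hE_k)-(\EE_{k-1}-\hE_{k-1})\big)$ gives
\[
\E\Phi\Big(\frac{M-\hM}\eta\Big)
\le C\sum_{k\ge0}2^{kd}\int_I\E\Phi\Big(\frac{m_k-\mh_k}\eta\Big)\,dx .
\]
At a fixed point $x$ we have
\[
m_k-\mh_k=\sum_{l=0}^k\mh_k(R_l-1)R_{l+1}\cdots R_k
=\sum_{l=0}^k\mh_l(R_l-1)A_{l+1}\cdots A_k .
\]
Given the evaluated coefficients, the $R_l$ are independent with mean one. So the
terms of this sum, taken in order of decreasing $l$, are martingale differences.
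Moreover, $A_{l+1},A_{l+2},\ldots$ are independent of $\FF_l$. By \eqref{vbe}, the
definition of $\Psi$ and Lemma \ref{tail},
\begin{equation}\label{onepoint}
\E\Phi\Big(\frac{M-\hM}\eta\Big)
\le C\sum_{l\ge0}2^{ld}\int_I\E\,\omega\Big(\frac{\mh_l(R_l-1)}\eta\Big)\,dx .
\end{equation}

(iii) By \eqref{resid} and \eqref{scheme}, $r_l\le C\min(1,\delta/\mh_{l-1})^2$.
Given $\FF_{l-1}$, the variables $\mh_l$ and $R_l$ are independent, so
\[
\E\big(\mh_l^2(R_l-1)^2\,|\,\FF_{l-1}\big)\le C\mh_{l-1}^2r_l
\le C\min(\mh_{l-1},\delta)^2 .
\]
The first two inequalities in \eqref{omega} now give
\[
\E\Big(\omega\Big(\frac{\mh_l(R_l-1)}\eta\Big)\Big|\,\FF_{l-1}\Big)
\le C\omega\Big(\frac{\min(\mh_{l-1},\delta)}\eta\Big)
\le C\omega\Big(\frac\delta\eta\Big)\min\Big(1,\frac{\mh_{l-1}}\delta\Big)^{1+\eps}.
\]
For $l\ge1$ the last factor is at most $\delta^{-1}\mh_{l-1}w_{l-1}$. We insert
this into \eqref{onepoint} and use \eqref{occ} and the third inequality in
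\eqref{omega}. The result is
\[
\E\Phi\Big(\frac{M-\hM}\eta\Big)\le\frac C\delta\,\omega\Big(\frac\delta\eta\Big)
=Cn\,\omega\Big(\frac1{n\eta_n}\Big)\le C .
\]
Since $|u|\le\Phi(u)+1/2$, the theorem follows. \qed

\appendix
\section{Appendix}

Here we prove Lemma \ref{occupation}. Fix $x$ and $\lambda$, and put
\[
U_k=1+\sum_Q\sum_{j\ge1}j^{-3}|\xi_{Q,j}| ,
\]
where $Q$ runs through the boundedly many cubes of $\DD_k$ within distance
$2^{2-k}$ of $x$ in the maximum norm. Under $\PP^x$, given $\FF_{k-1}$, the
coefficients of layer $k$ are independent normal variables with variance one and
bounded means. Hence, for every $b>0$,
\begin{equation}\label{expmom}
\E^x\big(e^{bU_k}\,|\,\FF_{k-1}\big)\le C(b).
\end{equation}
For $k\ge1$ write $s_k=S_k-S_{k-1}$. By \eqref{expansion},
\[
|s_k|\le CU_k,\qquad o_k\le C\sum_{l=0}^k2^{l-k}U_l .
\]
In case (a), $\E^x(s_k\,|\,\FF_{k-1})=\frac{\gamma^2}2(\log2-r_k(x))-d\log2\le-\mu$.
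In case (b) this conditional mean equals $\mu$. By \eqref{expmom} we can choose
$\eps\in(0,\min(1/2,p-1))$ so small that
\begin{equation}\label{choice}
\E^x\big(|s_k|(e^{\eps|s_k|}-1)\,|\,\FF_{k-1}\big)\le\frac\mu2,\qquad
\E^x\big(e^{\eps|s_k|}\,|\,\FF_{k-1}\big)\le\frac32 .
\end{equation}

(i) Let $w(s)=e^{-\eps|s-\log\lambda|}$ and $h(s)=\int_{-\infty}^sw(t)\,dt$, so
that $0\le h\le2/\eps$. Since $|\log w(s+t)-\log w(s)|\le\eps|t|$, we have
\[
\big|h(S_k)-h(S_{k-1})-w(S_{k-1})s_k\big|
\le w(S_{k-1})\,|s_k|\,(e^{\eps|s_k|}-1).
\]
By \eqref{choice}, the numbers $\E^xh(S_k)-\E^xh(S_{k-1})$ all have the same sign,
and their modulus is at least $\frac\mu2\E^xw(S_{k-1})$. Summation gives
\begin{equation}\label{green}
\sum_{k\ge0}\E^xw(S_k)\le\frac4{\eps\mu}.
\end{equation}
By Jensen's inequality, $e^{2o_k}\le\sum_{l\le k}2^{l-k}e^{CU_l}$. For
$1\le l\le k$ we have $w(S_k)\le w(S_{l-1})\prod_{i=l}^ke^{\eps|s_i|}$. So
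\eqref{expmom} and \eqref{choice} give
\[
\E^x\big(w(S_k)e^{CU_l}\big)\le C\,(3/2)^{k-l}\,\E^xw(S_{l-1}).
\]
For $l=0$ the left-hand side is at most $C$. Therefore, by \eqref{green},
\[
\sum_{k\ge0}\E^x\big(w(S_k)e^{2o_k}\big)
\le C+C\sum_{l\ge1}\E^xw(S_{l-1})\sum_{k\ge l}(3/4)^{k-l}\le C .
\]

(ii) Let $k\ge1$. If $\tau=k$ and $|S_k-\log\lambda|>a$, then
$|s_k|\ge a+|S_{k-1}-\log\lambda|$. By \eqref{choice} and Markov's inequality,
this has probability at most $\frac32e^{-\eps a}\E^xw(S_{k-1})$. The event that
$|S_k-\log\lambda|\le a$ and $o_k>a$ has probability at most
$e^{(\eps-2)a}\E^x(w(S_k)e^{2o_k})$. Summing both bounds over $k$ and using
part (i) completes the proof. \qed

\end{document}
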